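\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Optimal dispersion on finite-range lattices]{On the optimal dispersive decay for discrete Schr\"odinger equations on finite-range lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the Schr\"odinger flow of a $\Z^d$-periodic Hamiltonian of finite range can disperse. In every dimension, the best possible $\ell^1\to\ell^\infty$ decay is $|t|^{-\frac d2+\frac16}$. No lattice does better, whatever its fundamental cell, and the rate is attained by the Laplacian of a weighted Cayley graph of $\Z^d$. Thus, while the cubic lattice loses $\frac d6$ in the exponent compared with Euclidean space, only a loss of $\frac16$ is forced by discreteness. We also find the optimal range of Strichartz estimates. The main step is the construction of a function on the $d$-torus whose gradient map has only fold singularities.
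\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}

Let $d,\nu\geq1$. By a \emph{lattice Hamiltonian}, we mean an operator on $\ell^2(\Z^d;\C^\nu)$ of the form
\begin{equation}\label{eq:H}
(Hu)(n)=\sum_{k\in\Z^d}A_ku(n+k),\qquad A_{-k}=A_k^*,
\end{equation}
where only finitely many of the $\nu\times\nu$ matrices $A_k$ are nonzero. This class contains all periodic Schr\"odinger operators on locally finite $\Z^d$-periodic weighted graphs with a finite fundamental cell. Under the Fourier transform $\hat u(\xi)=\sum_nu(n)e^{-in\cdot\xi}$, the operator $H$ becomes multiplication by the Hermitian matrix
\[
M(\xi)=\sum_kA_ke^{ik\cdot\xi},\qquad \xi\in\T^d=(\R/2\pi\Z)^d.
\]

The basic examples, with $\nu=1$, are the Laplacians of weighted Cayley graphs,
\[
(\Delta_wu)(n)=\sum_{k\neq0}w_k\big(u(n+k)-u(n)\big),
\]
where the \emph{weights} $w_k=w_{-k}\geq0$ are finitely supported. The symbol of $-\Delta_w$ is
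\begin{equation}\label{eq:symbol}
\omega(\xi)=\sum_{k\ne0}w_k\big(1-\cos(k\cdot\xi)\big).
\end{equation}
We call the weights \emph{consistent} if $\sum_kw_k\,k\otimes k=2I$ and $w_{\mathbf e_j}>0$ for each standard basis vector $\mathbf e_j$. In that case, the graph is connected, $\omega>0$ away from the origin, and $\omega(\xi)=|\xi|^2+O(|\xi|^4)$. Hence $\Delta_w$ is a finite difference approximation of the Euclidean Laplacian.

We are interested in the dispersive estimate
\begin{equation}\label{eq:disp}
\|e^{-itH}\|_{\ell^1\to\ell^\infty}\lesssim\langle t\rangle^{-\kappa}.
\end{equation}
On $\R^d$, the free flow decays with exponent $\frac d2$. On the cubic lattice, the sharp exponent is only $\frac d3$, as shown by Stefanov and Kevrekidis \cite{SK}. The problem considered here is the following: \emph{what is the largest $\kappa$ for which \eqref{eq:disp} holds for some $d$-dimensional lattice Hamiltonian?}

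There are two reasons to ask this. For tight-binding models, the exponent $\kappa$ governs the Strichartz estimates and the resulting small data theory of nonlinear equations. In numerical analysis, the weak dispersion of the cubic lattice destroys the uniformity of the Euclidean Strichartz estimates in the mesh size. One then modifies the scheme by filtering, viscosity or two-grid methods \cite{IZ}, or accepts a loss of derivatives \cite{HY}. One would like to know how much of this defect is shared by all local conservative schemes.

Sharp exponents have been computed for a number of particular lattices. In one dimension, $\kappa=\frac13$ holds for all periodic Schr\"odinger operators on $\Z$ \cite{DFY}. In two dimensions, the honeycomb lattice satisfies \eqref{eq:disp} with $\kappa=\frac23$ \cite{HTY}, and Ge, Hua, Jia and Zhou \cite{GHJZ} found the better exponent $\frac34$ on the triangular lattice. Continuing the search among Cayley graphs of $\Z^d$, Wan and Zhang \cite{WZ} obtained $\frac{13}{12}$ on the three-dimensional layered King's grid. Cartesian products of these examples give at most $\frac{3d}8$. The wave and Klein--Gordon equations on the cubic lattice show a similar loss, growing linearly with $d$ (see \cite{BG,CI,YZ}).

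The finite range assumption is essential. With infinite range, there are one-dimensional crystals with $\kappa=\frac12$ \cite{KPST}, and even with arbitrarily large $\kappa$, by a recent result of Leclerc, Sabri and Sahlsten \cite{LSS}. These authors also observe that $\kappa\leq\frac12$ for their one-dimensional models when the range is finite.

\subsection{Main result}

Throughout the paper, we set
\[
\sigma=\frac d2-\frac16.
\]
Our main theorem solves the problem in all dimensions.

\begin{theorem}[Optimal dispersive decay]\label{thm:main}
Let $d\geq1$.\\
$(i)$ For every $\nu\geq 1$ and every lattice Hamiltonian $H$ on $\ell^2(\Z^d;\C^\nu)$, there is $c>0$ such that
\[
\|e^{-itH}\|_{\ell^1\to\ell^\infty}\geq c\langle t\rangle^{-\sigma}\quad\text{for all }t\in\R.
\]
$(ii)$ There are consistent rational weights $w$ and $C>0$ such that
\[
\|e^{it\Delta_w}\|_{\ell^1\to\ell^\infty}\leq C\langle t\rangle^{-\sigma}\quad\text{for all }t\in\R.
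\]
\end{theorem}

As far as we know, the optimal exponent had not been determined for any $d\geq2$, and no family of lattices was known whose loss relative to $\frac d2$ stays bounded in $d$. Table \ref{tab} compares the exponents.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|}
\hline
 & $d=2$ & $d=3$ & general $d$\\
\hline\hline
Cubic lattice \cite{SK} & $\frac23$ & $1$ & $\frac d3$\\
Lattices of \cite{GHJZ,WZ} and their products & $\frac34$ & $\frac{13}{12}$ & $\frac d3+\frac1{12}\lfloor\frac d2\rfloor$\\
Theorem \ref{thm:main} (optimal) & $\frac56$ & $\frac43$ & $\frac d2-\frac16$\\
Euclidean space & $1$ & $\frac32$ & $\frac d2$\\
\hline
\end{tabular}
\vspace{0.7em}
\caption{Decay exponents for the Schr\"odinger flow.}\label{tab}
\end{table}

The same graph is optimal for space-time estimates.

\begin{theorem}[Optimal Strichartz estimates]\label{thm:Stri}
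Let $2\leq q,r\leq\infty$. If a lattice Hamiltonian $H$ satisfies
\begin{equation}\label{eq:Stri}
\|e^{-itH}u\|_{L^q_t(\R;\ell^r)}\lesssim\|u\|_{\ell^2},
\end{equation}
then
\begin{equation}\label{eq:adm}
\frac1q+\frac\sigma r\leq\frac\sigma2.
\end{equation}
Conversely, for the weights in Theorem \ref{thm:main}, $H=-\Delta_w$ satisfies \eqref{eq:Stri} whenever \eqref{eq:adm} holds.
\end{theorem}

\begin{remark}
$(i)$ The examples are stable. The proof shows that the upper bound persists under small changes of the nonzero weights.\\
$(ii)$ After a change of the time unit, the weights are integers, so the graph is a multigraph. We do not know whether the optimal rate is attained by a simple unweighted graph when $d\geq 2$, and we do not estimate the range of our weights.\\
$(iii)$ On the fine lattice $h\Z^d$, the corresponding scheme satisfies Strichartz estimates uniformly in $h$ with a loss of $\frac{2}{(3d-1)q}$ derivatives (see Appendix \ref{app:B}). The standard scheme loses $\frac1q$ derivatives on its own, smaller, admissible range \cite{HY}.
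\end{remark}

\subsection{Reduction of the proof of Theorem \ref{thm:main}}

We write $D^kf(x)[v]=\frac{d^k}{dr^k}f(x+rv)|_{r=0}$, and we also regard $D^2f(x)$ as a symmetric matrix. A real $C^3$ function $f$ on a torus or a cylinder is called a \emph{fold function} if, at every point $x$,
\begin{equation}\label{eq:fold}
D^3f(x)[v]\neq0\quad\text{for all nonzero }v\in\ker D^2f(x).
\end{equation}
This means that all singularities of the map $\nabla f$ are folds. If the symbol $\omega$ is a fold function, then stationary phase gives the decay $|t|^{-\sigma}$ (Proposition \ref{prop:disp}). Therefore, the upper bound reduces to the following statement.

\begin{theorem}[Symbols with only folds]\label{thm:fold}
For every $d\geq1$, there are consistent rational weights whose symbol \eqref{eq:symbol} is a fold function on $\T^d$.
\end{theorem}

This cannot be obtained by a small perturbation of a given symbol, since cusps are stable singularities when $d\geq2$. The $h$-principles of Entov \cite{En} and \'Alvarez-Gavela \cite{AG} simplify the caustics of Lagrangian submanifolds, but they do not guarantee that the submanifold remains the graph of a differential, which is what we need.

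We argue by induction on the dimension. If $f$ and $g$ are fold functions on $\T^d$ and $\T$, then $f(x)+g(y)$ violates \eqref{eq:fold} only where both Hessians degenerate. Transversally to its singular set, $f$ looks like $\frac{s^3}6$. We repair the sum there by inserting one fixed fold function of the two variables $(s,y)$.

This two-dimensional function is built from two devices which come from geometry. The first is a closed asymptotic curve on a negatively curved graph. Examples of such curves go back to Kovaleva and to Panov \cite{Pa} (see \cite{GR} for an account); we construct an explicit periodic one. The second is corrugation, that is, the addition of a rapidly oscillating function, as in convex integration \cite{Gr}.

The lower bound is a Knapp-type example. When $\nu>1$, the point is to find a degenerate frequency in spite of the band crossings.

\subsection{Organization of the paper}

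Section \ref{sec:2} collects basic properties of fold functions. The two-dimensional model is constructed in Section \ref{sec:3}, and the induction is carried out in Section \ref{sec:4}. In Section \ref{sec:5}, we make the weights nonnegative and prove Theorem \ref{thm:fold}. Theorems \ref{thm:main} and \ref{thm:Stri} are proved in Section \ref{sec:6}. Appendix \ref{app:A} proves a lemma on analytic eigenvalues, and Appendix \ref{app:B} contains the estimates on $h\Z^d$.

\section{Preliminaries on fold functions}\label{sec:2}

\subsection{Stability}

The index $\ind Q$ of a quadratic form $Q$ is the number of its negative eigenvalues. A pair $(Q,C)$, consisting of a quadratic and a cubic form on the same space, is \emph{regular} if $C(v)\neq0$ for all nonzero $v\in\ker Q$. This property is invariant under linear changes of variables.

\begin{lemma}\label{lem:stable}
Let $(Q,C)$ be regular. Then $\dim\ker Q\leq1$. If $(Q_n,C_n)\to(Q,C)$, then $(Q_n,C_n)$ is regular for large $n$. If moreover all $Q_n$ are degenerate, then so is $Q$, and $\ind Q_n=\ind Q$ for large $n$.
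\end{lemma}

\begin{proof}
A cubic form is odd, so it has a nontrivial zero in every plane. This gives the first claim. Unit vectors $v_n\in\ker Q_n$ with $C_n(v_n)=0$ would accumulate at such a vector for $(Q,C)$, which gives the second. For the last claim, the nonzero eigenvalues of $Q$ keep their signs, so the one remaining eigenvalue of $Q_n$ must be zero.
\end{proof}

In particular, fold functions form an open subset of $C^3(\T^d)$.

\subsection{The singular set and the chambers}

Let $f$ be a smooth fold function on $\T^d$. We write $\ind f(x)=\ind D^2f(x)$, and we call $S=\{\det D^2f=0\}$ the \emph{singular set}. It is nonempty, since otherwise the index would be the same at the minimum and at the maximum of $f$.

\begin{lemma}\label{lem:collar}
The set $S$ is a smooth hypersurface. Near $S$, there are a smooth function $s$ and a smooth vector field $X$ such that $S=\{s=0\}$, $ds(X)=1$, and
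\begin{equation}\label{eq:collar}
(D^2f)X=O(|s|),\qquad D^2f[X]=s+O(s^2),\qquad D^3f[X]=1+O(|s|).
\end{equation}
The restriction of $D^2f(x)$ to $E_x=\ker ds(x)$ is nondegenerate. If $j=j(x)$ denotes its locally constant index, then $\ind f=j$ where $s\geq0$, and $\ind f=j+1$ where $s<0$. If $f$ is even, so is $s$.
\end{lemma}

\begin{proof}
Near $S$, the eigenvalue $\lambda$ of $D^2f$ of least modulus is simple, hence smooth. Let $e$ be a unit eigenvector, locally defined up to sign. Then $d\lambda(e)=D^3f[e]\neq0$ near $S$. We put
\[
s=\lambda\,|D^3f[e]|^{-2/3},\qquad X=\frac{e}{ds(e)}.
\]
Both are independent of the sign of $e$. On $S$, we have $ds(e)^3=D^3f[e]$, and \eqref{eq:collar} follows. For $x\in S$, the space $E_x$ is a complement of $\ker D^2f(x)$. This gives the statements on the index.
\end{proof}

For small $\delta$, the flow of $X$ identifies the \emph{collar} $U=\{|s|<\delta\}$ with $S\times(-\delta,\delta)$. The components of $\T^d\setminus S$ are called \emph{chambers}. A chamber is \emph{positive} (resp., \emph{negative}) if $s>0$ (resp., $s<0$) on its intersection with $U$. Such chambers are \emph{pure}, and the others are \emph{mixed}. The index is constant on each chamber. Hence, by Lemma \ref{lem:collar},
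\begin{equation}\label{eq:pure}
\text{a chamber is pure if and only if $\ind f$ is constant on its boundary.}
\end{equation}

\subsection{Dispersive estimate for a fold symbol}

The next estimate is standard.

\begin{proposition}\label{prop:disp}
If $\omega$ is a smooth fold function on $\T^d$, then
\[
\sup_{n\in\Z^d}\Big|\int_{\T^d}e^{i(n\cdot\xi-t\omega(\xi))}d\xi\Big|\lesssim\langle t\rangle^{-\sigma}.
\]
\end{proposition}

\begin{proof}
We may assume $t\geq1$. By a partition of unity, it suffices to bound
\[
I=\int e^{it(v\cdot\xi-\omega(\xi))}\chi(\xi)\,d\xi
\]
uniformly in $v\in\R^d$, where $\chi$ is supported in a sufficiently small neighborhood of a given point $\xi_0$. Integration by parts gives rapid decay unless $v$ is close to $v_0=\nabla\omega(\xi_0)$. If $D^2\omega(\xi_0)$ is invertible, stationary phase gives $|I|\lesssim t^{-d/2}$.

Otherwise, let the unit vector $e$ span the kernel, and write $\xi=\xi_0+re+\eta$ with $\eta\perp e$. The phase has a nondegenerate critical point $\eta(r,v)$ in $\eta$; let $\Phi(r,v)$ be the critical value. Stationary phase with parameters \cite[Theorem 7.7.6]{Ho} yields
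\[
I=t^{-\frac{d-1}2}\int e^{it\Phi(r,v)}a(r,v)\,dr+O(t^{-\frac{d+1}2}),
\]
where $a$ is smooth and supported near $r=0$. Since $\eta(r,v_0)=O(r^2)$, we have $\partial_r^3\Phi(0,v_0)=-D^3\omega(\xi_0)[e]\neq0$. By van der Corput's lemma \cite[Chapter VIII]{St}, the last integral is $O(t^{-1/3})$, and $\frac{d-1}2+\frac13=\sigma$.
\end{proof}

\section{A fold function on the cylinder}\label{sec:3}

In this section, we construct the model to be inserted along the singular set. All Hessians are taken in the flat coordinates $(s,y)\in\R\times\T$.

\begin{proposition}[Two-dimensional model]\label{prop:model}
There exist smooth functions $\Omega,\psi$ on $\R\times\T$, a smooth even fold function $g$ on $\T$, and a number $c_*\in(1,6)$ with the following properties.\\
$(i)$ $\Omega$ is a fold function, and $\Omega(s,y)=\frac{s^3}6\pm g(y)$ for $\pm s\geq8$.\\
$(ii)$ $|\psi(0,y)|\leq1$, and $\psi(s,y)=\pm(7-\cos2y)$ for $\pm s\geq8$. Moreover, $\sin y\neq0$ wherever $|\psi|>6$.\\
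$(iii)$ $\det D^2\Omega<0$ where $\psi=0$. The matrix $\pm D^2\Omega$ has a positive eigenvalue where $\pm\psi>0$, and it is positive definite where $c_*\leq\pm\psi\leq6$.
\end{proposition}

Property $(i)$ is the main one. The function $\psi$ records information that we need to keep the symbol even. Note that $(iii)$, applied at $(8,0)$ and $(8,\pi)$, gives
\begin{equation}\label{eq:g0}
g''(0)>0,\qquad g''(\pi)>0.
\end{equation}

We choose a smooth odd function $\phi$ with $\phi(s)=s$ on $[-5,5]$, $\phi'>0$ on $(-8,8)$ and $\phi=7$ on $[8,\infty)$. We also choose a smooth function $\Theta$ with $\Theta(s)=-4s^2$ on $[-4,4]$ and $\Theta(s)=\mp\frac\pi2$ for $\pm s\geq5$. We set
\[
\theta=y-\Theta(s),\qquad z=\phi(s)-\sin\theta.
\]
Then
\begin{equation}\label{eq:zend}
z=\pm\big(|\phi(s)|-\cos y\big)\quad\text{for }\pm s\geq5.
\end{equation}
At a critical point of $z$, we have $\cos\theta=0$ and $\phi'(s)=0$. Hence the critical values of $z$ are $\pm6$ and $\pm8$.

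We reduce Proposition \ref{prop:model} to finding a function whose Hessian has a prescribed sign along the level curves of $z$.

\begin{proposition}\label{prop:base}
There is a smooth function $B$ on $\R\times\T$ such that $\det D^2B<0$ where $z=0$, and $\pm D^2B$ is positive definite on $\ker dz$ where $\pm z>0$ and $|s|\leq8$. Moreover, for some constants $c_1,c_2$, we have $B=\frac{s^3}6\pm(c_1-c_2\cos2y)$ for $\pm s\geq5$.
\end{proposition}

At a critical point of $z$, the space $\ker dz$ is the whole plane.

\begin{proof}[Proof of Proposition \ref{prop:model}, assuming Proposition \ref{prop:base}]
We look for a fold function of the form $\tilde\Omega=B+F(z)$ with $F$ odd. We first work on the compact set $K=[-8,8]\times\T$, where $|z|\leq8$. At a point where $\pm z\geq0$, we define
\[
Q(a,b)=\pm(D^2B+aD^2z)+b\,dz\otimes dz,
\]
so that $\pm D^2\tilde\Omega=Q(F'(|z|),F''(|z|))$. Where $z=0$, both signs are allowed.

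\emph{Step 1: choice of constants.} Fix $\delta\in(0,1)$ such that $\det D^2B<0$ where $|z|\leq2\delta$. By Proposition \ref{prop:base} and compactness, there is $\Lambda>0$ such that $Q(0,\Lambda)$ is positive definite on $K\cap\{|z|\geq\delta\}$. Hence there are $\ep_0,c_0\in(0,1)$ such that, on $K$,
\begin{align}
\det Q(a,b)<0\quad&\text{if }|z|\leq2\delta,\ |a|\leq\ep_0,\ |b|\leq\ep_0,\label{eq:Q1}\\
Q(a,b)\geq c_0I\quad&\text{if }|z|\geq\delta,\ |a|\leq\ep_0,\ b\geq\Lambda.\label{eq:Q2}
\end{align}
In particular, if $|z|\geq\delta$ and $|a|\leq\ep_0$, then $Q(a,b)$ is positive on $\ker dz$ for every $b$. Let
\[
\eta=\frac{\ep_0}{16(\Lambda+1)},\qquad J=[6-\eta,6+\eta]\cup[8-\eta,8+\eta].
\]
Where $|z|\notin J$, the length of $dz$ is bounded below, so $Q(a,b)$ has a negative eigenvalue when $-b$ is large. Thus there is $\Lambda'>0$ such that, on $K$,
\begin{equation}\label{eq:Q3}
\det Q(a,b)<0\quad\text{if }|z|\geq\delta,\ |z|\notin J,\ |a|\leq\ep_0,\ b\leq-\Lambda'.
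\end{equation}

\emph{Step 2: choice of $F$.} We take a step function $k$ on $\R$, with finitely many jumps, which vanishes on $(-\infty,\frac{3\delta}2)$ and takes only the values $\Lambda+1$ and $-\Lambda'-1$ elsewhere. We require that $k=\Lambda+1$ on the $\eta$-neighborhood of $J$, and that $|\int_0^xk|\leq\ep_0$ for $x\leq9$. This is possible because that neighborhood contributes at most $\frac{\ep_0}2$ to the integral, and elsewhere the two values can alternate rapidly with mean zero.

Let $\rho$ be a smooth probability density, positive on $(-1,1)$ and zero outside, and let $\rho_\lambda=\lambda^{-1}\rho(\cdot/\lambda)$. We take $\lambda$ smaller than $\eta$, than $\frac\delta2$, and than half the distance between any two jumps. Let $F$ be the odd function with $F'(0)=0$ and $F''=k*\rho_\lambda$ on $[0,\infty)$. Then $F=0$ on $[-\delta,\delta]$, $F''=\Lambda+1$ on $J$, $|F'|\leq\ep_0$ on $[0,8]$, and $F''$ is bounded uniformly in $\lambda$.

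\emph{Step 3: the fold condition.} Consider a point of $K$ and a unit vector $v\in\ker D^2\tilde\Omega$. By \eqref{eq:Q1}, we have $|z|>\delta$. By \eqref{eq:Q2}, $F''(|z|)<\Lambda$, and so $|z|\notin J$. Then \eqref{eq:Q3} gives $F''(|z|)>-\Lambda'$. Finally, if $|z|\leq2\delta$, then $|F''(|z|)|>\ep_0$ by \eqref{eq:Q1}.

It follows that $|z|$ is within $\lambda$ of a jump $x_0$ of $k$, and that $F''(|z|)$ differs by at least $\ep_0$ from both one-sided values of $k$ at $x_0$. Hence $(|z|-x_0)/\lambda$ lies in a compact subset of $(-1,1)$ independent of $\lambda$, and $|F'''(z)|\gtrsim\lambda^{-1}$. On the other hand, \eqref{eq:Q2} gives
\[
c_0\leq Q(F'(|z|),\Lambda)[v]=\big(\Lambda-F''(|z|)\big)\,dz(v)^2\leq(\Lambda+\Lambda')\,dz(v)^2.
\]
Therefore, for small $\lambda$,
\[
D^3\tilde\Omega[v]=F'''(z)\,dz(v)^3+O(1)\neq0.
\]

\emph{Step 4: conclusion.} For $\pm s\geq8$, we have $\tilde\Omega=\frac{s^3}6\pm\tilde g(y)$, where
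\[
\tilde g(y)=c_1-c_2\cos2y+F(7-\cos y).
\]
Step 3 at $s=8$ shows that $\tilde g$ is a fold function. Hence $\tilde\Omega$ is a fold function on the whole cylinder. We set
\[
\Omega(s,y)=\tilde\Omega(s,2y),\quad\psi(s,y)=z(s,2y),\quad g(y)=\tilde g(2y),\quad c_*=6-\eta.
\]
Then $(i)$ holds. Since $|z|>6$ implies $|s|>5$, property $(ii)$ follows from \eqref{eq:zend}. Property $(iii)$ follows on $K$ from \eqref{eq:Q1} and \eqref{eq:Q2}, and it extends to $|s|\geq8$ by $(i)$ and $(ii)$.
\end{proof}

We turn to Proposition \ref{prop:base}. The curve $\{z=0\}$ has to be a closed asymptotic curve on the graph of $B$, and the shear $\Theta(s)=-4s^2$ is chosen to allow this.

\begin{lemma}\label{lem:inner}
There is a smooth function $u$ on $[-4,4]\times\T$ such that $\det D^2u<0$ where $z=0$, and $\pm D^2u$ is positive on $\ker dz$ where $\pm z>0$.
\end{lemma}

\begin{proof}
On this strip, $(z,\theta)$ are coordinates, and $(s,y)=\gamma(z,\theta)$ is given by $s=z+\sin\theta$, $y=\theta-4s^2$. The vector $\gamma_\theta$ spans $\ker dz$. We compute
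\[
\gamma_z=(1,-8s),\qquad\gamma_\theta=\cos\theta\,\gamma_z+(0,1),\qquad\gamma_{\theta\theta}=-\varkappa\gamma_z-8\cos^2\theta\,\gamma_\theta,
\]
where $\varkappa(\theta)=\sin\theta-8\cos^3\theta$. Hence
\[
D^2u[\gamma_\theta]=Lu:=u_{\theta\theta}+8\cos^2\theta\,u_\theta+\varkappa u_z.
\]
At a zero of $\varkappa$, we have $1-\cos^2\theta=64\cos^6\theta$, and so $\cos^2\theta>\frac15$. The zeros are simple, because $\varkappa'=\cos\theta\,(1+192\cos^4\theta)$ there.

Let
\[
\mu=2+\sin2\theta,\qquad p=\tfrac23\cos^3\theta-2\sin\theta,
\]
so that $p'=-\mu\cos\theta$. The function
\[
\mu-8p\cos\theta=9\sin2\theta-\tfrac83\cos2\theta-\tfrac23\cos4\theta
\]
has a $\pi$-periodic primitive $q$. Then $p+q\cos\theta$ changes sign under $\theta\mapsto\theta+\pi$, so it has a periodic primitive $r$. Differentiating $r'=p+q\cos\theta$ and $q'=\mu-8p\cos\theta$, we find
\begin{align*}
r''+8\cos^2\theta\,r'+\varkappa q&=0,\\
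q''+8\cos^2\theta\,q'&=\mu'+16\mu\cos^2\theta+8\varkappa p=:m(\theta).
\end{align*}
Thus $L(r+zq)=zm$. At the zeros of $\varkappa$, we have $m\geq-2+\frac{16}5>0$.

Next, we correct the sign away from these zeros. Near each zero $\theta_0$, we solve $b''+8\cos^2\theta\,b'=0$ with $b(\theta_0)=0$ and $b'(\theta_0)=\varkappa'(\theta_0)$. We glue these solutions to $\varkappa$ by a partition of unity. The result is a smooth periodic function $b(\theta)$ such that $\varkappa b>0$ off the zeros of $\varkappa$, and $Lb=0$ near them. Hence $|Lb|\leq C\varkappa b$. We define
\[
u=r(\theta)+zq(\theta)+\Phi(z)b(\theta),\qquad\Phi(z)=\cosh(Nz)-1.
\]
We have $L(\Phi b)=\Phi Lb+\Phi'\varkappa b$ and $|\Phi'|\geq\max\{N\Phi,N^2|z|\}$. Consequently, for $N\geq2C$ and $z\neq0$,
\[
\frac{Lu}{z}\geq m+\frac{N^2}2\varkappa b,
\]
which is positive for all $\theta$ if $N$ is large.

Finally, on $\{z=0\}$, the gradient of $u$ in the coordinates $(s,y)$ is $(q+8p\sin\theta,\,p)$. Differentiating in $\theta$, we obtain
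\[
(D^2u)\gamma_\theta=\mu\,(1-8\sin\theta\cos\theta,\,-\cos\theta)\neq0.
\]
Since $D^2u[\gamma_\theta]=0$ there, the matrix $D^2u$ is indefinite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Let $0\leq\chi(s)\leq1$ be smooth, supported in $(-4,4)$ and equal to $1$ on $[-3,3]$. Let $a(s)$ be smooth and odd, with $a=0$ on $[-2,2]$, $a''\geq0$ on $[2,\infty)$ and $a'=\frac{s^2}2$ on $[3,\infty)$. For large $A$, we set
\[
B=a(s)+A^{-1}\tilde u,\qquad\tilde u=\chi u+(1-\chi)\sgn(s)\cos2\theta.
\]
This has the required form for $|s|\geq5$. Note that $\sgn z=\sgn s$ for $|s|\geq2$. Hence, for $|s|\leq3$, the assertions follow from Lemma \ref{lem:inner}.

Now consider the compact set of pairs formed by a point with $3\leq|s|\leq8$ and a unit vector $v\in\ker dz$. On this set,
\begin{equation}\label{eq:glue}
\sgn(s)D^2B[v]\geq3\,ds(v)^2+A^{-1}\sgn(s)D^2\tilde u[v].
\end{equation}
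If $ds(v)=0$, then $v=\pm(0,1)$ and $\cos\theta=0$. In that case, Lemma \ref{lem:inner} gives
\[
\sgn(s)D^2\tilde u[v]=\chi\sgn(s)D^2u[v]+4(1-\chi)>0.
\]
By compactness, the right side of \eqref{eq:glue} is positive for large $A$.
\end{proof}

\section{Fold functions on the torus}\label{sec:4}

The symbol of a graph is even, whereas $\Omega$ is not even in $y$. We shall therefore insert $\Omega(s,y)$ along one half of the singular set and $\Omega(s,-y)$ along the opposite half. This requires a stronger induction hypothesis. We call a smooth fold function $f$ on $\T^d$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $f$ is even and $D^2f(0)$ is positive definite;
\item[(A2)] there is a continuous odd function $\beta:\T^d\to\R$ all of whose zeros lie in pure chambers of $f$.
\end{enumerate}

\begin{proposition}\label{prop:torus}
For every $d\geq1$, there is an admissible function on $\T^d$.
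\end{proposition}

In a mixed chamber, we have to connect the two ends of the model. This is done by the next lemma, where $g$ is given by Proposition \ref{prop:model}.

\begin{lemma}\label{lem:path}
There is a smooth family $(g_\tau)_{\tau\in[-1,1]}$ of fold functions on $\T$ with $g_{\pm1}=\pm g$.
\end{lemma}

\begin{proof}
A function on $\T$ is a fold function exactly when its second derivative has only simple zeros. Thus it suffices to connect $k=g''$ to $-k$ through functions with mean zero and simple zeros. Let $R$ be a lift of an orientation-preserving diffeomorphism of $\T$ that takes each zero of $k$ to the next one, and let $R_a=(1-a)\,\mathrm{id}+aR$. For $0\leq a\leq1$, the function $(k\circ R_a)R_a'$ has mean zero and simple zeros. For $a=1$, it has the same sign as $-k$ everywhere, so we may continue along the segment to $-k$. It remains to integrate twice, adjust the constants, and reparametrize the path smoothly.
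\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
For $d=1$, we take $f=-\cos x$ and $\beta=\sin x$. Suppose that $f$ is admissible on $\T^d$. We use the notation of Lemma \ref{lem:collar}, with a collar $U$ so thin that $\beta\neq0$ on $\overline U$. The function $\alpha=\sgn\beta$ is odd, and it is locally constant with values $\pm1$ on $U$ and on the mixed chambers.

\emph{Step 1: the new function.} Choose a smooth even function $\tau:\T^d\setminus S\to[-1,1]$ which equals $\sgn s$ on $U\setminus S$, equals $1$ on positive chambers, and equals $-1$ on negative chambers. For $x\notin S$ and $y\in\T$, let
\[
G(x,y)=\begin{cases}g_{\tau(x)}(\alpha(x)y)&\text{if $x$ is in a mixed chamber},\\ \tau(x)g(y)&\text{if $x$ is in a pure chamber}.\end{cases}
\]
Since $g$ is even, $G=\sgn(s)g(y)$ for $x\in U\setminus S$. For small $\ep>0$, put
\[
Z=\{x\in U:|s(x)|\leq8\ep\}\times\T,\qquad\Gamma(x,y)=\Big(\frac{s(x)}\ep,\,\alpha(x)y\Big).
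\]
Writing $\Omega_0(s,y)=\Omega(s,y)-\frac{s^3}6$, we define
\[
f_\ep(x,y)=\begin{cases}f(x)+\ep^3\Omega_0(\Gamma(x,y))&\text{on }U\times\T,\\ f(x)+\ep^3G(x,y)&\text{on }\T^{d+1}\setminus Z.\end{cases}
\]
The two formulas agree on the overlap, by Proposition \ref{prop:model}$(i)$. Both $\Gamma$ and $G$ are invariant under $(x,y)\mapsto(-x,-y)$, so $f_\ep$ is smooth and even. Since $\beta(0)=0$, the chamber of the origin is pure. It has index zero, so it is positive. Hence $f_\ep=f(x)+\ep^3g(y)$ near the origin, and (A1) follows from \eqref{eq:g0}.

\emph{Step 2: the fold condition.} Let $P=(x,y)\in Z$. We parametrize tangent vectors by
\[
V=\big(\ep^{3/2}v+\ep aX(x),\ \alpha(x)b\big),\qquad v\in E_x,\quad a,b\in\R,
\]
with $(v,a,b)$ bounded. At $r=0$, the curve $r\mapsto\Gamma(P+rV)$ has velocity $(a,b)$, and its second and third derivatives are $O(\ep)$. Using \eqref{eq:collar} and $|s|\leq8\ep$, we obtain
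\begin{equation}\label{eq:jet1}
\begin{aligned}
\ep^{-3}D^2f_\ep(P)[V]&=D^2f(x)[v]+D^2\Omega(\Gamma(P))[(a,b)]+O(\ep^{1/2}),\\
\ep^{-3}D^3f_\ep(P)[V]&=D^3\Omega(\Gamma(P))[(a,b)]+O(\ep^{1/2}).
\end{aligned}
\end{equation}
Here $f$ contributes the terms $\frac s\ep a^2$ and $a^3$, which restore the cubic part of $\Omega$. If instead $x\notin U$, we take $V=(\ep^{3/2}v,b)$ with $v\in\R^d$, and we get
\begin{equation}\label{eq:jet2}
\begin{aligned}
\ep^{-3}D^2f_\ep(P)[V]&=D^2f(x)[v]+\partial_y^2G(P)\,b^2+O(\ep^{3/2}),\\
\ep^{-3}D^3f_\ep(P)[V]&=\partial_y^3G(P)\,b^3+O(\ep^{3/2}).
\end{aligned}
\end{equation}
In both cases, the form in $v$ is nondegenerate. Since $\Omega$ and $G(x,\cdot)$ are fold functions, the main terms are regular pairs. They range over compact families independent of $\ep$. In the remaining region, where $x\in U$ and $P\notin Z$, we have exactly $f_\ep=f(x)\pm\ep^3g(y)$ with $D^2f(x)$ invertible. By Lemma \ref{lem:stable}, $f_\ep$ is a fold function for small $\ep$.

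We record some information on the index. Let $\Psi=\psi\circ\Gamma$ on $Z$, and let $N=\{P\in Z:\Psi(P)=0\}$. On $\T^{d+1}\setminus N$, we define
\[
\iota(x,y)=\begin{cases}\ind f(x)&\text{off }Z,\\ j(x)&\text{on }Z\cap\{\Psi>0\},\\ j(x)+1&\text{on }Z\cap\{\Psi<0\}.\end{cases}
\]
This function is locally constant, because $\sgn\Psi=\sgn s$ on $\partial Z$. For small $\ep$, the following hold.
\begin{enumerate}
\item[(a)] The Hessian of $f_\ep$ is nondegenerate on the subsets $\{c_*\leq\Psi\leq6\}$, $N$ and $\{-6\leq\Psi\leq-c_*\}$ of $Z$. Its index there is $j$, $j+1$ and $j+2$, respectively.
\item[(b)] At every singular point of $f_\ep$, we have $\ind f_\ep=\iota$.
\end{enumerate}
Indeed, (a) follows from \eqref{eq:jet1} and Proposition \ref{prop:model}$(iii)$. The latter also shows that a singular point of $\Omega$ has index $0$ if $\psi>0$ and index $1$ if $\psi<0$. Thus (b) holds for the main terms in \eqref{eq:jet1} and \eqref{eq:jet2}, and it holds exactly in the remaining region. The last part of Lemma \ref{lem:stable}, applied along a sequence $\ep\to0$, now gives (b).

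\emph{Step 3: the mixed chambers.} We claim that every mixed chamber $\mathcal C$ of $f_\ep$ is contained in
\[
W=\{P\in Z:|\Psi(P)|<c_*\}.
\]
Since $|\Psi|\geq6$ on $\partial Z$, the set $W$ is open, and $|\Psi|=c_*$ on its boundary.

If $\mathcal C$ did not meet $N$, then neither would its closure, by (a). Then $\iota$ would be constant on $\overline{\mathcal C}$, and $\mathcal C$ would be pure by (b) and \eqref{eq:pure}. So $\mathcal C$ contains a point of $N$. Let $W_0$ be the component of $W$ containing this point; $j$ is constant on $\overline{W_0}$. By (a), the index is $j+1$ on $\mathcal C$, while it is $j$ or $j+2$ on $\partial W_0$. Hence $\mathcal C\subset W_0$.

\emph{Step 4: the odd function.} For $x\notin S$, let $\beta_1(x,y)=\alpha(x)$ if $x$ is in a mixed chamber of $f$, and $\beta_1(x,y)=\sin y$ otherwise. Let $\zeta$ be a continuous function which is $0$ on $[0,c_*]$ and $1$ on $[6,\infty)$. We define $\tilde\beta=\beta_1$ off $Z$, and
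\[
\tilde\beta=\big(1-\zeta(|\Psi|)\big)\alpha+\zeta(|\Psi|)\beta_1\quad\text{on }Z.
\]
By Proposition \ref{prop:model}$(ii)$, $\zeta(|\Psi|)$ vanishes near $S\times\T$ and equals $1$ on $\partial Z$. Therefore $\tilde\beta$ is well defined, continuous and odd.

If $\tilde\beta(x,y)=0$ at a point off $Z$, then $x$ is in a pure chamber of $f$ and $\sin y=0$. This point is nonsingular by \eqref{eq:g0}. On $Z$, we have $\tilde\beta=\alpha\neq0$ where $|\Psi|\leq c_*$, and $\tilde\beta=\beta_1\neq0$ where $|\Psi|>6$, again by Proposition \ref{prop:model}$(ii)$. The other points of $Z$ are nonsingular by (a). Thus every zero of $\tilde\beta$ is nonsingular and lies outside $W$. By Step 3, it lies in a pure chamber of $f_\ep$. This proves (A2).
\end{proof}

\section{Nonnegative weights: proof of Theorem \ref{thm:fold}}\label{sec:5}

Let $f$ be given by Proposition \ref{prop:torus}, normalized by $f(0)=0$. We make all its Fourier coefficients negative by changing it only near the origin.

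First, we make $f$ radial there. Choose $\rho\in(0,1)$ and $a>0$ such that $D^2f>0$ and $f\geq2a|\xi|^2$ for $|\xi|\leq\rho$. Let $\eta=\frac{a\rho^2}4$ and $v=\eta+a|\xi|^2$. Let $m$ be a smooth convex function with $m(x)=|x|$ for $|x|\geq\frac\eta2$. In the ball $|\xi|\leq\rho$, we replace $f$ by the regularized maximum $\frac12(f+v+m(f-v))$. This equals $f$ near the boundary and $v$ near the origin. Its Hessian is
\[
\tfrac{1+m'}2D^2f+\tfrac{1-m'}2D^2v+\tfrac{m''}2\,d(f-v)\otimes d(f-v)>0.
\]
Hence we may assume that $f$ is a smooth even fold function which equals $\eta+a|\xi|^2$ on a small ball $|\xi|\leq\rho_0$.

Next, let $\chi\geq0$ be a nonzero smooth radially nonincreasing function supported in $|\xi|<\frac{\rho_0}2$. The convolution $\chi*\chi$ is also radially nonincreasing, and so is
\[
P(\xi)=p(|\xi|)=\sum_{n\geq1}n^{-6}(\chi*\chi)(n\xi).
\]
This function is $C^4$, is smooth away from the origin, and is supported in $|\xi|<\rho_0$. With $\hat\chi$ the Fourier transform on $\R^d$, we have
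\[
\int P(\xi)e^{-ik\cdot\xi}d\xi=\sum_{n\geq1}n^{-6-d}\,\hat\chi(k/n)^2\gtrsim\langle k\rangle^{-6-d},
\]
as one sees by keeping a single term with $n$ a large multiple of $\langle k\rangle$. The Fourier coefficients of $f$ are real and decay rapidly. Thus, for large $A$, all Fourier coefficients of $f_1=f-AP$ are strictly negative. By Sard's theorem, we may also assume that $2a/A$ is a regular value of $p''$ on $(0,\infty)$.

We check that $f_1$ is a fold function. In the ball $|\xi|\leq\rho_0$, we have $f_1=\varphi(|\xi|)$ with $\varphi(r)=\eta+ar^2-Ap(r)$. At the origin, the Hessian is $\varphi''(0)I\geq2aI$. Elsewhere, its tangential eigenvalues are $\varphi'(r)/r\geq2a$, and its radial eigenvalue is $\varphi''(r)$. If $\varphi''(r)=0$, then $\varphi'''(r)=-Ap'''(r)\neq0$ by the choice of $A$. Outside the ball, $f_1=f$.

Finally, we multiply $f_1$ by a positive constant so that $D^2f_1(0)=2I$. Its Fej\'er means $T_N$ converge to it in $C^3$, and
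\[
T_N(\xi)-T_N(0)=\sum_{k\neq0}w_k^N\big(1-\cos(k\cdot\xi)\big).
\]
Here $w^N$ is even, nonnegative and finitely supported, each $w_k^N$ has a positive limit as $N\to\infty$, and $\sum_k w_k^Nk\otimes k\to2I$. We may replace the nonzero weights by nearby rational numbers without affecting these properties. The matrices $k\otimes k$ with $k=\mathbf e_i$ or $k=\mathbf e_i+\mathbf e_j$, $i<j$, form a basis of the rational symmetric matrices. So consistency is achieved by rational corrections of size $o(1)$ to the weights at these $\pm k$. For large $N$, the corrected weights remain positive, and the symbol is a fold function by Lemma \ref{lem:stable}. \qed

\section{Optimality: proofs of Theorems \ref{thm:main} and \ref{thm:Stri}}\label{sec:6}

In this section, $H$ is an arbitrary lattice Hamiltonian with symbol $M$, regarded as a function on $\R^d$. Let $m$ be the largest number of distinct eigenvalues of $M(\xi)$ for $\xi\in\R^d$.

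\begin{lemma}[Analytic eigenvalues]\label{lem:analytic}
The matrix $M(\xi)$ has $m$ distinct eigenvalues on an open set of full measure. Moreover, there is an open set $\mathcal O\subset\R^d$, whose complement has zero $(d-1)$-dimensional Hausdorff measure, with the following property. Near each point of $\mathcal O$, the spectrum of $M$ is given by $m$ distinct real-analytic germs $\lambda_1,\dots,\lambda_m$, each having a smooth unit eigenvector.
\end{lemma}

The graphs of these germs may cross. The lemma is a version of Rellich's theorem with parameters (see \cite{KP,PR} for more general results), and we prove it in Appendix \ref{app:A}.

Given a unit vector $e\in\R^d$ and $T\geq1$, let $L_T$ be the linear map that multiplies $e$ by $T^{-1/3}$ and $e^\perp$ by $T^{-1/2}$. Note that $\det L_T=T^{-\sigma}$.

\begin{proposition}[Approximate eigenvectors]\label{prop:Knapp}
There exist a unit vector $e$, a real affine function $\mu$, a vector $v_0\in\C^\nu\setminus\{0\}$, and, for all large $T$, a point $\xi_T$ and a smooth map $v_T:\{|\zeta|\leq1\}\to\C^\nu$, such that $v_T\to v_0$ in $C^\infty$ as $T\to\infty$ and
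\[
\big|\big(M(\xi)-\mu(\xi)\big)v_T(\zeta)\big|\lesssim T^{-1}\quad\text{for }\xi=\xi_T+L_T\zeta,\ |\zeta|\leq1.
\]
\end{proposition}

\begin{proof}
Let $\lambda_*(\xi)$ be the lowest eigenvalue of $M(\xi)$. After translating $\xi$ and subtracting a constant, we may assume that $\min\lambda_*=\lambda_*(0)=0$. For small $\xi$, let $W(\xi)$ be a smooth isometry from $\ker M(0)$ onto the spectral subspace of $M(\xi)$ for the eigenvalues near zero. Then $MW=WM_0$, where $M_0=W^*MW\geq0$ and $M_0(0)=0$. Hence
\[
M_0(\xi)=Q(\xi,\xi)+O(|\xi|^3),
\]
where $Q$ is a symmetric bilinear map into the Hermitian matrices and $Q(\xi,\xi)\geq0$.

\emph{Case 1: $Q(e,e)$ has a nontrivial kernel $K$ for some unit vector $e$.} For $v\in K$ and $\eta\perp e$, the nonnegative function $a\mapsto\langle Q(e+a\eta,e+a\eta)v,v\rangle$ vanishes at $a=0$. So $\langle Q(e,\eta)v,v\rangle=0$. By polarization, $Q(e,\eta)$ maps $K$ into $K^\perp$, which is the range of $Q(e,e)$. Fix a unit vector $v\in K$, and let $v_1(\eta)$ be a solution, linear in $\eta$, of
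\[
Q(e,e)v_1(\eta)=-2Q(e,\eta)v.
\]
For $\xi=re+\eta$ with $|\eta|\leq r$, we then have $Q(\xi,\xi)(v+r^{-1}v_1(\eta))=O(|\eta|^2)$. We take
\[
\mu=0,\qquad\xi_T=2T^{-1/3}e,\qquad v_T(\zeta)=W(\xi)\big(v+r^{-1}v_1(\eta)\big).
\]
Since $r\sim T^{-1/3}$ and $|\eta|\leq T^{-1/2}$, the conclusion holds with $v_0=W(0)v$.

\emph{Case 2: $Q(e,e)>0$ for all unit vectors $e$.} Then $0$ is a strict local minimum of $\lambda_*$. The function $\lambda_*=\min_{|v|=1}\langle Mv,v\rangle$ is semiconcave. By Jensen's lemma \cite[Lemma A.3]{CIL}, for a semiconcave function with a strict local minimum, the points at which some linear perturbation of it has a local minimum form a set of positive measure.

The projection of $\R^d\setminus\mathcal O$ along $\mathbf e_1$ is a null set. Hence we can choose such a point $\xi_1$ so that $M(\xi_1)$ has $m$ distinct eigenvalues and the line $\xi_1+\R\mathbf e_1$ lies in $\mathcal O$. Near $\xi_1$, the function $\lambda_*$ is one of the analytic germs, and $D^2\lambda_*(\xi_1)\geq0$.

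By Lemma \ref{lem:analytic}, the germs form an $m$-sheeted covering of $\mathcal O$, so this germ can be continued along the whole line. If its Hessian were never degenerate, it would remain positive definite. We would then obtain a bounded strictly convex function on a line, which is impossible. Therefore, near some point $\xi_0$, there is an analytic eigenvalue $\lambda$ with a smooth unit eigenvector $v$ such that $D^2\lambda(\xi_0)e=0$ for some unit vector $e$. Let $\mu$ be the first-order Taylor polynomial of $\lambda$ at $\xi_0$. For $\eta\perp e$,
\[
|(\lambda-\mu)(\xi_0+re+\eta)|\lesssim|\eta|^2+|r|^3.
\]
Thus we may take $\xi_T=\xi_0$ and $v_T(\zeta)=v(\xi_0+L_T\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part $(ii)$ follows from Theorem \ref{thm:fold} and Proposition \ref{prop:disp}. For $(i)$, let $\chi\geq0$ be smooth and supported in the open unit ball, with $\int\chi=1$. For large $T$, we define $u_T$ by requiring that $\hat u_T$ be the periodization of the function
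\[
\xi_T+L_T\zeta\longmapsto(2\pi)^d\chi(\zeta)v_T(\zeta).
\]
Integration by parts gives $|u_T(n)|\lesssim T^{-\sigma}\langle L_Tn\rangle^{-d-1}$. Since $\|L_T\|\leq1$, we may compare sums with integrals, and we obtain
\begin{equation}\label{eq:data}
\|u_T\|_{\ell^1}\lesssim1,\qquad\|u_T\|_{\ell^2}\lesssim T^{-\sigma/2}.
\end{equation}
Because $M$ is Hermitian, Proposition \ref{prop:Knapp} implies $|e^{-itM}v_T-e^{-it\mu}v_T|\lesssim|t|/T$. Hence
\[
|(e^{-itH}u_T)(n)|\geq T^{-\sigma}\Big(\Big|\int e^{iL_T(n-t\nabla\mu)\cdot\zeta}\chi(\zeta)v_T(\zeta)\,d\zeta\Big|-\frac{C|t|}T\Big).
\]
Since $v_T\to v_0\neq0$, there is $c_0>0$ such that, for all large $T$,
\begin{equation}\label{eq:packet}
|(e^{-itH}u_T)(n)|\gtrsim T^{-\sigma}\quad\text{if }|t|\leq c_0T\text{ and }|L_T(n-t\nabla\mu)|\leq c_0.
\end{equation}
For each $t$, the number of such lattice points $n$ is $\gtrsim T^\sigma$. Taking $T=|t|/c_0$ proves $(i)$ for large $|t|$. For bounded $t$, it suffices to note that $\|e^{-itH}\|_{\ell^1\to\ell^\infty}$ is continuous and never zero.
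\end{proof}

We recall the theorem of Keel and Tao \cite{KT}. If the operators $U(t)$ are uniformly bounded on $\ell^2$ and $\|U(t)U(t')^*\|_{\ell^1\to\ell^\infty}\lesssim|t-t'|^{-\kappa}$ with $\kappa>0$, then $U(\cdot)$ maps $\ell^2$ boundedly into $L^q_t\ell^r$ whenever $q,r\geq2$, $\frac1q+\frac\kappa r=\frac\kappa2$ and $(q,r,\kappa)\neq(2,\infty,1)$.

\begin{proof}[Proof of Theorem \ref{thm:Stri}]
Inserting \eqref{eq:data} and \eqref{eq:packet} into \eqref{eq:Stri}, we get $T^{\frac1q+\frac\sigma r-\sigma}\lesssim T^{-\frac\sigma2}$ for large $T$. This is \eqref{eq:adm}. For the converse, note that $\sigma\neq1$ for every integer $d$. The case of equality in \eqref{eq:adm} therefore follows from Theorem \ref{thm:main}$(ii)$ and the Keel--Tao theorem. The other cases follow because $\ell^r$ norms decrease in $r$.
\end{proof}

\appendix

\section{Proof of the lemma on analytic eigenvalues}\label{app:A}

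We prove Lemma \ref{lem:analytic}. For $\xi\in\C^d$, let $D_l(\xi)=\det(\tr M(\xi)^{a+b})_{0\leq a,b<l}$. By the Vandermonde formula, $D_l=0$ if $M(\xi)$ has fewer than $l$ distinct eigenvalues. If it has exactly $l$, with multiplicities $n_i$, then
\[
D_l=\prod_in_i\prod_{i<j}(\lambda_i-\lambda_j)^2\neq0.
\]
For $l>m$, the entire function $D_l$ vanishes on $\R^d$, hence on $\C^d$. So $M(\xi)$ never has more than $m$ distinct eigenvalues, and it has exactly $m$ where $D:=D_m\neq0$. This proves the first assertion. Where $D\neq0$, the eigenvalues and their Riesz projections are locally holomorphic.

Let $\mathcal O$ be the open set of real points near which $D=\phi^kE$, where $k\geq0$, the functions $\phi$ and $E$ are real-analytic, $d\phi\neq0$ and $E\neq0$. For $k\geq1$, let $Z_k\subset\R^d$ be the set where $D$ vanishes to order exactly $k$. It is covered by countably many connected analytic hypersurfaces $\Sigma$, namely the components of the sets $\{\partial^\alpha D=0,\ d\partial^\alpha D\neq0\}$ with $|\alpha|=k-1$. If all derivatives of $D$ of order less than $k$ vanish on $\Sigma$, then $Z_k\cap\Sigma\subset\mathcal O$ by Taylor's formula. Otherwise, $Z_k\cap\Sigma$ lies in the zero set of a nontrivial analytic function on $\Sigma$, and so it is null in $\Sigma$. Thus $\R^d\setminus\mathcal O$ has zero $(d-1)$-dimensional measure.

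It remains to consider a point of $\mathcal O$ where $D=0$. We take real-analytic coordinates $(\phi,x')$ centered there, and complexify them on a small polydisc. The eigenvalues form an $m$-sheeted covering of $\{\phi\neq0\}$, and they are bounded. With $p=m!$, each of them therefore has a convergent expansion
\[
\lambda_i=\sum_{n\geq0}a_n(x')\zeta^n,\qquad\zeta^p=\phi.
\]
For real $x'$, this is real both for $\zeta\in\R$ and for $\zeta\in e^{i\pi/p}\R$. Hence $a_n=0$ unless $p$ divides $n$, and $\lambda_i$ is holomorphic in $(\phi,x')$.

For $i\neq j$, the difference $\lambda_i-\lambda_j$ can vanish only on $\{\phi=0\}$, so it is a power of $\phi$ times a nonvanishing function. Consequently,
\[
\Pi_i=\prod_{j\neq i}\frac{M-\lambda_j}{\lambda_i-\lambda_j}
\]
is a holomorphic matrix divided by a power of $\phi$. At real points with $\phi\neq0$, it is a nonzero orthogonal projection, and so has norm one. Hence it extends analytically, with norm one at all real points. For a suitable constant vector $v$, the map $\Pi_iv/|\Pi_iv|$ is the required eigenvector. \qed

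\section{Uniform Strichartz estimates on a fine lattice}\label{app:B}

Let $w$ be given by Theorem \ref{thm:fold}. For $h>0$, we equip $h\Z^d$ with $h^d$ times the counting measure, and we define
\[
(\Delta_{w,h}u)(x)=\frac1{h^2}\sum_kw_k\big(u(x+hk)-u(x)\big).
\]

\begin{theorem}[Uniform Strichartz estimates]
Let $2\leq q,r<\infty$ and $\frac1q+\frac\sigma r=\frac\sigma2$. Then, uniformly in $h>0$,
\[
\|e^{it\Delta_{w,h}}u\|_{L^q_t(\R;L^r(h\Z^d))}\lesssim\|(-\Delta_{w,h})^{\gamma/2}u\|_{L^2(h\Z^d)},\qquad\gamma=\frac2{(3d-1)q}.
\]
\end{theorem}

\begin{proof}
Since $\gamma=\frac d2-\frac dr-\frac2q$, scaling reduces the estimate to $h=1$. Let $\chi$ be a smooth cutoff, equal to $1$ near the origin and supported in a small ball on which $D^2\omega>0$. For $(1-\chi(D))u$, we apply Theorem \ref{thm:Stri}, using that $\omega$ is bounded below on the support of $1-\chi$.

For the remaining part, stationary phase and the Keel--Tao theorem with $\kappa=\frac d2$ show that $\chi(D)e^{it\Delta_w}$ maps $\ell^2$ into $L^q_t\ell^{r_0}$, where $\frac d{r_0}=\frac d2-\frac2q=\frac dr+\gamma$. The multiplier $\omega^{-\gamma/2}$ is smooth away from the origin, and near the origin it satisfies $|\partial^\alpha\omega^{-\gamma/2}|\lesssim|\xi|^{-\gamma-|\alpha|}$. Hence its kernel is $O(\langle n\rangle^{\gamma-d})$. By the discrete Hardy--Littlewood--Sobolev inequality, it maps $\ell^{r_0}$ into $\ell^r$, and the estimate follows.
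\end{proof}

\end{document}
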